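\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bigE}{\mathcal{E}}
\newcommand{\bigG}{\mathcal{G}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigV}{\mathcal{V}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ex}[Tm]{Example}


\title[Hyperrigidity of the edge set]
{Hyperrigidity of the edge set of a Cuntz--Krieger algebra:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L07, 47L55}
\keywords{Cuntz--Krieger algebra; directed graph; hyperrigidity; unique extension property}

\begin{document}

\begin{abstract}
A set of generators of a $C^*$-algebra is {\em hyperrigid} when, in each faithful nondegenerate representation, unital completely positive maps that converge to the identity in norm at every generator do so at every element. A theorem of Salomon asserts this for the set $\bigE$ of edge partial isometries in the Cuntz--Krieger algebra $\bigO(G)$ of a row-finite graph without isolated vertices. In this paper, we show by one short computation, using only Stinespring's theorem, that convergence of such maps $\phi_n$ on $\bigE$ implies
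\[
\lim_{n\to\infty}\|(\phi_n(a)-a)b\|=0\quad\text{for all } a,b\in\bigO(G).
\]
For finite graphs this is hyperrigidity. For all row-finite graphs without isolated vertices, the same computation gives the unique extension property of every nondegenerate representation, which is the form of the theorem that Salomon's argument establishes.

We also show that the factor $b$ can never be dropped when there are infinitely many vertices. Thus the theorem as printed is false for infinite graphs, and our proof covers every case in which it is true.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E,s,r)$ be a {\em directed graph}, with a nonempty countable vertex set $V$, a countable edge set $E$, and source and range maps $s,r:E\to V$. An edge $e$ is {\em emitted} by $s(e)$ and {\em received} by $r(e)$, and a vertex that neither emits nor receives is {\em isolated}. We call $G$ {\em row-finite} when all the sets $r^{-1}(v)$ are finite, and {\em finite} when $V$ and $E$ are.

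The {\em Cuntz--Krieger algebra} $\bigO(G)$ is the universal $C^*$-algebra generated by pairwise orthogonal projections $\bigV=\{P_v:v\in V\}$ and partial isometries $\bigE=\{S_e:e\in E\}$ subject to
\begin{enumerate}
\item[(I)] $S_e^*S_e=P_{s(e)}$ for $e\in E$;
\item[(TCK)] $\sum_{e\in X}S_eS_e^*\leq P_v$ for $v\in V$ and finite $X\subseteq r^{-1}(v)$;
\item[(CK)] $\sum_{r(e)=v}S_eS_e^*=P_v$ whenever $r^{-1}(v)$ is finite and nonempty;
\end{enumerate}
see \cite{Raeburn}. We are concerned with the following notion of Arveson \cite{Arv}, in the formulation of \cite[Definition 1.1]{Sal}.

\begin{Dn}\label{Dn:HR}
A generating subset $\bigG$ of a $C^*$-algebra $A$ is {\em hyperrigid} if the following holds. Whenever $A\subseteq B(H)$ is a faithful nondegenerate $*$-representation and $\phi_n:B(H)\to B(H)$ are unital completely positive maps with $\|\phi_n(g)-g\|\to0$ for all $g\in\bigG$, one has
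\begin{equation}\label{eq:HR}
\|\phi_n(a)-a\|\to0\quad\text{for all } a\in A.
\end{equation}
\end{Dn}

In \cite[Corollary 3.4]{Arv}, Arveson proved that the generating isometries of the Cuntz algebra $\bigO_n$, $n<\infty$, are hyperrigid. In \cite{DS}, Dor-On and Salomon characterized row-finiteness by the hyperrigidity of the tensor algebra, and their proof applies to $\bigV\cup\bigE$. This was extended to $C^*$-correspondences in \cite{KR,Kim,DKP}, with the coefficient algebra (for a graph, the vertex projections) included in the generating set.

The main theorem of \cite{Sal} removes the vertex projections. It asserts that if $G$ is row-finite and has no isolated vertices, then $\bigE$ alone is hyperrigid, and that row-finiteness is necessary \cite[Theorem 4.6 and Corollary 4.7]{Sal}. The proof handles finite graphs by maximal dilations. It then writes $\bigO(G)$ as an inductive limit of algebras of finite graphs, using the gauge-invariant uniqueness theorem, and carries the unique extension property of nondegenerate representations through the limit. Finally, it appeals to a nonunital version of Arveson's characterization of hyperrigidity. Dessi, Kakariadis and Paraskevas \cite[Section 1.3]{DKP} noticed that the argument for the lemma behind this last step, \cite[Lemma 2.7(ii)]{Sal}, works only for unital algebras. They proved the lemma when no state vanishes on the generating set, a hypothesis that $\bigE$ does not satisfy, and left the general case open.

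In this paper, we give a direct proof and determine exactly when the theorem holds. For a row-finite graph $G$ without isolated vertices we show that:
\begin{enumerate}[(a)]
\item the restriction to $\bigE$ of every nondegenerate $*$-representation of $\bigO(G)$ has the unique extension property;
\item maps $\phi_n$ as in Definition \ref{Dn:HR}, with $\bigG=\bigE$, satisfy $\|(\phi_n(a)-a)b\|\to0$ for all $a,b\in\bigO(G)$, so that $\bigE$ is hyperrigid if $V$ is finite;
\item if $V$ is infinite, then $\bigE$ is {\em not} hyperrigid in the sense of Definition \ref{Dn:HR}.
\end{enumerate}
If hyperrigidity is understood as the property in (a), which \cite{Sal} treats as equivalent to it, then (a) is the whole theorem. If it is understood literally, then by (c) the theorem is false for infinite graphs, and (b) proves all the remaining cases. Example \ref{Ex:Compact} is a counterexample that can be checked by hand. We also include a direct proof that row-finiteness is necessary.

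Both (a) and (b) are special cases of Theorem \ref{Tm:main}, whose proof is a single estimate. It treats finite and infinite graphs together, and it needs no maximal dilations, subgraphs, uniqueness theorem, inductive limits, or characterization of hyperrigidity.

Several ingredients come from earlier work. Showing that a Stinespring isometry intertwines the generators is Arveson's method in \cite[Theorem 3.3]{Arv}, and the possibility of proving hyperrigidity by a norm estimate is noted in \cite[Remark 1.4]{Arv}. The Schwarz inequality arguments of \cite{KR,Kim} are close relatives. For finite graphs, the decomposition of the unit into terms $S_e^*S_e$ and $S_eS_e^*$ is taken from the proof of \cite[Theorem 4.1]{Sal}. What we add is to decompose a finite sum of vertex projections instead of the unit, and to compress the resulting inequality by that same sum. This removes the limiting procedure, and it applies directly to sequences of maps.

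\section{Hyperrigidity}

We begin by naming the properties in (a) and (b). Throughout, $\bigG$ is a generating subset of a $C^*$-algebra $A$. The first definition is that of \cite[Definition 2.3]{Sal}.

\begin{Dn}
For a $*$-representation $\pi:A\to B(H)$, the restriction $\pi|_\bigG$ has the {\em unique extension property} if $\pi$ is the only contractive completely positive map $A\to B(H)$ that agrees with $\pi$ on $\bigG$.
\end{Dn}

\begin{Dn}
We call $\bigG$ {\em locally hyperrigid} if it satisfies Definition \ref{Dn:HR} with \eqref{eq:HR} replaced by
\[
\|(\phi_n(a)-a)b\|\to0\quad\text{for all } a,b\in A.
\]
\end{Dn}

Hyperrigid sets are locally hyperrigid, and for unital $A$ the two notions coincide (take $b=1$). In general, since $AH$ spans a dense subspace of $H$, the local conclusion implies that $\phi_n(a)\to a$ strongly.

We use Stinespring's theorem \cite{Stinespring} in the following form.

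\begin{Tm}[Stinespring]\label{Tm:St}
Every contractive completely positive map $\phi:A\to B(H)$ has the form $\phi(a)=W^*\sigma(a)W$, where $\sigma:A\to B(K)$ is a possibly degenerate $*$-representation and $W:H\to K$ is an isometry.
\end{Tm}

The usual statement gives $\phi=T^*\sigma_0(\cdot)T$ with $\|T\|\leq1$; see \cite[Theorem 1.5.3]{BO}, together with \cite[Proposition 2.2.1]{BO} if $A$ is nonunital. To get the form above, put $\sigma=\sigma_0\oplus0$ and $W\xi=T\xi\oplus(I-T^*T)^{1/2}\xi$.

\section{Rigidity at zero}

We say that $\bigG$ is {\em rigid at $0$} if no state on $A$ vanishes on $\bigG$. For separable $A$ this is one of the equivalent formulations listed in \cite[Theorem 3.3]{Sal}. A state that vanishes on $\bigG$ is a known obstruction to the hyperrigidity of $\bigG\cup\{1\}$ in the unitization of a nonunital algebra; see \cite[Section 6]{Arv} and \cite[Proposition 3.8]{Sal}. We now show that it is an obstruction already in $A$. This is needed only for the negative result (c).

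\begin{Pn}\label{Pn:zero}
A hyperrigid generating subset $\bigG$ of a separable nonunital $C^*$-algebra $A$ is rigid at $0$.
\end{Pn}

\begin{proof}
Suppose that a state on $A$ vanishes on $\bigG$. Take any faithful nondegenerate $*$-representation $A\subseteq B(H)$, and extend the state to a state $\omega$ on $B(H)$. Let $(u_n)$ be an approximate identity of positive contractions for $A$, and define unital completely positive maps on $B(H)$ by
\[
\phi_n(T)=u_nTu_n+\omega(T)(I-u_n^2).
\]
Since $I\notin A$, the spectrum of $u_n$ in $B(H)$ contains $0$, so $\|I-u_n^2\|=1$. For $a\in A$ we have $u_nau_n\to a$, and therefore
\[
\lim_{n\to\infty}\|\phi_n(a)-a\|=|\omega(a)|.
\]
This limit is zero on $\bigG$ but not on all of $A$, so $\bigG$ is not hyperrigid.
\end{proof}

\section{Hyperrigidity of the edge set}

For a finite set $F\subseteq V$ write $P_F=\sum_{v\in F}P_v$. As $F$ increases, $P_Fb\to b$ for every $b\in\bigO(G)$. Indeed, this holds for words in the generators and their adjoints, because $S_e=P_{r(e)}S_eP_{s(e)}$.

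\subsection{Row-finite graphs}
The next theorem contains all of our positive results.

\begin{Tm}\label{Tm:main}
Suppose that $G$ is row-finite and has no isolated vertices. Let $\pi:\bigO(G)\to B(H)$ be a $*$-representation, and let $\phi_n:\bigO(G)\to B(H)$ be contractive completely positive maps with $\|\phi_n(S_e)-\pi(S_e)\|\to0$ for all $e\in E$. Then
\[
\|(\phi_n(a)-\pi(a))\pi(b)\|\to0\quad\text{for all } a,b\in\bigO(G).
\]
\end{Tm}

\begin{proof}
Every $P_v$ is a finite sum of terms $y^*y$ with $y\in\bigE\cup\bigE^*$: use (I) if $v$ emits an edge, or (CK) if it receives one. In particular, $\bigE$ generates $\bigO(G)$.

Write $\phi_n=W_n^*\sigma_n(\cdot)W_n$ as in Theorem \ref{Tm:St}, and put
\[
\delta_n(a)=\sigma_n(a)W_n-W_n\pi(a).
\]
Since $\phi_n(a)-\pi(a)=W_n^*\delta_n(a)$, it suffices to show that
\[
D=\{a\in\bigO(G):\|\delta_n(a)\pi(b)\|\to0\text{ for all }b\in\bigO(G)\}
\]
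is all of $\bigO(G)$. We have $\|\delta_n(a)\|\leq2\|a\|$ and
\[
\delta_n(aa')\pi(b)=\sigma_n(a)\delta_n(a')\pi(b)+\delta_n(a)\pi(a'b),
\]
so $D$ is a closed subalgebra. It remains to show that it contains each $x\in\bigE\cup\bigE^*$.

The term $x^*x$ occurs in one of the above decompositions of some $P_w$: take $w=s(e)$ if $x=S_e$, and $w=r(e)$ if $x=S_e^*$. So for every finite $F\subseteq V$ containing $w$ we can write
\[
P_F=x_1^*x_1+\dots+x_m^*x_m,\qquad x_i\in\bigE\cup\bigE^*,\quad x_1=x.
\]
Put $p=\pi(P_F)$. Since $\phi_n(x_i)\to\pi(x_i)$ for each $i$,
\begin{equation}\label{eq:key}
\begin{split}
\delta_n(x)^*\delta_n(x)
&\leq\sum_{i=1}^m\delta_n(x_i)^*\delta_n(x_i)\\
&=\phi_n(P_F)+p-\sum_{i=1}^m\bigl(\phi_n(x_i)^*\pi(x_i)+\pi(x_i)^*\phi_n(x_i)\bigr)\\
&=\phi_n(P_F)-p+R_n,
\end{split}
\end{equation}
where $R_n=R_n^*$ and $\|R_n\|\to0$. Now $\phi_n(P_F)\leq I$, so $p(\phi_n(P_F)-p)p\leq0$. Multiplying \eqref{eq:key} by $p$ on both sides therefore gives $\|\delta_n(x)p\|^2\leq\|R_n\|\to0$. Hence, for every $b\in\bigO(G)$,
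\[
\limsup_{n\to\infty}\|\delta_n(x)\pi(b)\|\leq2\|b-P_Fb\|.
\]
Letting $F$ increase, we get $x\in D$.
\end{proof}

\begin{Cy}\label{Cy:main}
Suppose that $G$ is row-finite and has no isolated vertices. Then:
\begin{enumerate}[(i)]
\item $\pi|_\bigE$ has the unique extension property for every nondegenerate $*$-representation $\pi$ of $\bigO(G)$;
\item $\bigE$ is locally hyperrigid in $\bigO(G)$;
\item if $V$ is finite, then $\bigE$ is hyperrigid in $\bigO(G)$.
\end{enumerate}
\end{Cy}

\begin{proof}
For (i), apply the theorem to a constant sequence $\phi_n=\phi$. It gives $(\phi(a)-\pi(a))\pi(b)=0$ for all $a,b$, so $\phi=\pi$ by nondegeneracy. For (ii), let $\pi$ be the inclusion $\bigO(G)\subseteq B(H)$ and restrict the given maps to $\bigO(G)$. For (iii), take $b=P_V=1$ in (ii).
\end{proof}

\begin{Rk}
If in Theorem \ref{Tm:main} we also assume that $\phi_n(P_v)\to\pi(P_v)$ for all $v$, then \eqref{eq:key} gives $\|\delta_n(x)\|\to0$ without any compression. The proof then runs without the factor $\pi(b)$, and recovers the hyperrigidity of $\bigV\cup\bigE$ for these graphs.
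\end{Rk}

\subsection{Graphs that are not row-finite}
We turn to the necessity of row-finiteness. Let $G$ be any directed graph. Recall that all the generators of $\bigO(G)$ are nonzero. To see this, take separable infinite-dimensional Hilbert spaces $H_v$, $v\in V$. Whenever $v$ receives edges, split $H_v$ into infinite-dimensional summands indexed by $r^{-1}(v)$. The relations are then satisfied on $\bigoplus_vH_v$ by the projections onto the $H_v$ and by partial isometries carrying $H_{s(e)}$ onto the summand indexed by $e$.

Fix a faithful nondegenerate $*$-representation $\rho:\bigO(G)\to B(H)$, and let $U\epsilon_k=\epsilon_{k+1}$ be the bilateral shift on $\ell^2(\mathbb Z)$. By universality,
\begin{equation}\label{eq:shift}
\sigma(P_v)=\rho(P_v)\otimes I,\qquad\sigma(S_e)=\rho(S_e)\otimes U
\end{equation}
defines a $*$-representation on $K=H\otimes\ell^2(\mathbb Z)$. It is nondegenerate because $\sigma(P_F)\to I$ strongly.

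The next proposition, and the idea of dilating a family for which the equality in (CK) fails at an infinite receiver, are essentially due to Dor-On and Salomon \cite[Theorems 3.5 and 3.9]{DS}.

\begin{Pn}\label{Pn:converse}
Suppose that $G$ is not row-finite, and let $\bigG\subseteq\bigV\cup\bigE$ generate $\bigO(G)$. Then $\pi|_\bigG$ fails the unique extension property for some nondegenerate $*$-representation $\pi$, and $\bigG$ is not locally hyperrigid.
\end{Pn}

\begin{proof}
Let $v$ receive infinitely many edges, and let $f$ be one of them. Choose a unit vector $\xi\in\rho(S_f)H$ and put $\eta=\xi\otimes\epsilon_0$. Let $L\subseteq K$ be the closed span of $\eta$ and all the vectors $\sigma(S_{e_1}\cdots S_{e_k})\eta$ with $k\geq1$. The latter lie in $H\otimes\epsilon_k$, and the $\sigma(S_e)$ have pairwise orthogonal ranges, so
\begin{equation}\label{eq:L}
L=\mathbb C\eta\oplus\bigoplus_{e\in E}\overline{\sigma(S_e)L}.
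\end{equation}
The first summand lies in the range of $\sigma(P_v)$, and the summand indexed by $e$ lies in the range of $\sigma(P_{r(e)})$. Thus $L$ is invariant under $\sigma(\bigV\cup\bigE)$. The restricted operators satisfy (I) and (TCK), and by \eqref{eq:L} they satisfy (CK) at every vertex other than $v$. Since (CK) imposes no condition at $v$, they define a $*$-representation $\pi:\bigO(G)\to B(L)$. It is nondegenerate because $\pi(P_F)=\sigma(P_F)|_L\to I$ strongly.

Let $J:L\to K$ be the inclusion and put $\phi=J^*\sigma(\cdot)J$. Then $\phi=\pi$ on $\bigG$. For $a=S_fS_f^*$, however, $\phi(a)\eta=\eta$ by the choice of $\xi$, while $\pi(a)\eta=0$ by \eqref{eq:L}. This proves the first assertion.

For the second, consider the faithful nondegenerate $*$-representation $\tau=\rho\oplus\sigma\oplus\pi$ and the unital completely positive map
\[
\Phi\bigl([T_{ij}]_{i,j=1}^3\bigr)=T_{11}\oplus T_{22}\oplus J^*T_{22}J
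\]
on $B(H\oplus K\oplus L)$. It fixes every element of $\tau(\bigG)$. But the operator $(\Phi(\tau(a))-\tau(a))\tau(P_v)$ is nonzero, since it fixes $0\oplus0\oplus\eta$. So the constant sequence $\Phi$ violates local hyperrigidity.
\end{proof}

\section{Rigidity at zero of the edge set}

Salomon showed that $\bigE$ is never rigid at $0$ \cite[Theorem 5.1]{Sal}. In view of Proposition \ref{Pn:zero}, this rules out hyperrigidity in the nonunital case. The state used below is a gauge average, as in \cite[Remark 5.2]{Sal}, written as a vector state.

\begin{Tm}\label{Tm:false}
If $V$ is infinite and $\bigE$ generates $\bigO(G)$, then $\bigE$ is not hyperrigid in $\bigO(G)$.
\end{Tm}

\begin{proof}
The algebra $\bigO(G)$ is separable. It is nonunital, for otherwise $P_F\to1$ in norm, so $P_F=1$ for some finite $F$, and $P_v=0$ for $v\notin F$. Let $\sigma$ be as in \eqref{eq:shift}, and let $\eta=\xi\otimes\epsilon_0$ for a unit vector $\xi\in H$. The state $a\mapsto\langle\sigma(a)\eta,\eta\rangle$ vanishes on $\bigE$, since $\sigma(S_e)\eta\in H\otimes\epsilon_1$. Now apply Proposition \ref{Pn:zero}.
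\end{proof}

\begin{Ex}\label{Ex:Compact}
Let $G$ be the graph $1\leftarrow2\leftarrow3\leftarrow\cdots$ of \cite[Example 5.5]{Sal}. Then $\bigO(G)$ is the algebra of compact operators on $\ell^2(\mathbb N)$, and $\bigE$ consists of the matrix units $E_{i,i+1}$. Let $\xi_1$ be the first basis vector, put $Q_n=E_{1,1}+\dots+E_{n,n}$, and define unital completely positive maps by
\[
\phi_n(T)=Q_nTQ_n+\langle T\xi_1,\xi_1\rangle(I-Q_n).
\]
Then $\phi_n(E_{i,i+1})=E_{i,i+1}$ as soon as $n>i$, whereas
\[
\phi_n(E_{1,1})-E_{1,1}=I-Q_n
\]
has norm $1$ for every $n$. In agreement with Theorem \ref{Tm:main}, $\|(I-Q_n)b\|\to0$ for every compact $b$.
\end{Ex}

\begin{Rk}
Together with Corollary \ref{Cy:main}(i), this example shows that \cite[Lemma 2.7(ii) and Theorem 2.8]{Sal} fail for nonunital algebras, which settles the point left open in \cite[Section 1.3]{DKP}. The identification of the $C^*$-envelope in \cite[Corollary 4.10]{Sal} is unaffected. By \cite[Proposition 4.8]{Sal}, it requires only the unique extension property for one faithful nondegenerate representation.
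\end{Rk}

We close by collecting the results in a corrected form of \cite[Corollary 4.7]{Sal}.

\begin{Tm}
Suppose that $G$ has no isolated vertices and that each vertex receiving infinitely many edges emits an edge, so that $\bigE$ generates $\bigO(G)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is row-finite;
\item $\pi|_\bigE$ has the unique extension property for every nondegenerate $*$-representation $\pi$ of $\bigO(G)$;
\item $\bigE$ is locally hyperrigid in $\bigO(G)$.
\end{enumerate}
Moreover, $\bigE$ is hyperrigid in the sense of Definition \ref{Dn:HR} if and only if $G$ is finite.
\end{Tm}

\begin{proof}
The equivalences follow from Corollary \ref{Cy:main} and Proposition \ref{Pn:converse}. If $G$ is finite, then $\bigE$ is hyperrigid by Corollary \ref{Cy:main}(iii). Conversely, suppose that $\bigE$ is hyperrigid. Then it is locally hyperrigid, so $G$ is row-finite, and $V$ is finite by Theorem \ref{Tm:false}. Hence $E$ is finite too.
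\end{proof}

\end{document}
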